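\documentclass[aps,prl,onecolumn,10pt]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hr}{\hat\rho}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{Electromagnetically Induced Transparency in Strongly Correlated Gases\\ beyond the Single-Particle Green's Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study electromagnetically induced transparency (EIT) in a quantum gas when the optically excited atom keeps colliding with the other atoms. These collisions survive the weak-probe limit, so the single-particle Green's function does not determine the spectrum. For the Lieb-Liniger ground state at any finite repulsion, with arbitrary couplings in the other two levels, we find a closed formula for the whole transparency window. It involves only the kinetic energy and the local correlations $g_2$ and $g_3$. For a window of large width $W$, we prove that its error is $O(W^{-9/4})$, uniformly in the atom number. The absorption minimum falls as $W^{-3/2}$, and we give this term and the $W^{-2}$ term exactly. For $^{87}$Rb, the Green's function theory overestimates the leading term by more than $10^3$. A short-distance argument, without an error bound, gives the corresponding law for a Fermi superfluid.
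\end{abstract}
\maketitle

\underline{\it Introduction:}
Ultracold gases give access to strongly correlated states, and light offers a way to observe them without releasing the cloud. Electromagnetically induced transparency (EIT) is well suited to this task, because its narrow window resolves energies far below the optical linewidth \cite{RMP}. It has been proposed as a probe of fermion pairing \cite{Jiang}. Jen and Wang expressed the weak-probe spectrum of a general correlated gas through its single-particle Green's function \cite{JW}, and later studied the inverse problem \cite{JW2}. Their theory treats the interactions among ground-state atoms exactly, but replaces the interactions of the excited atom by constant shifts.

Later work restored the interaction of the stored excitation with a weakly interacting condensate, which turns the slow-light polariton into a polaron \cite{Grusdt,CG20,Nielsen}. The closest results to ours use the ladder approximation. They predict a residual absorption \cite{CG20} and, for an ideal condensate, relate it to the high-frequency tail of the polaron spectrum \cite{CG23}. In radio-frequency spectroscopy, final-state interactions are known to change both the line shift \cite{shift} and the tail \cite{BKP}, which is governed by Tan's contact \cite{Tan,OD,SN}. To our knowledge, no controlled EIT spectrum is available when the medium is strongly correlated and the excited atom also interacts with it.

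In this paper we obtain such a spectrum. We first write the exact weak-probe response and characterize perfect transparency. We then evaluate the response of a one-dimensional Bose gas with three independent couplings, assuming neither a condensate nor integrability of the excited sector. This formula, with a remainder bound that does not depend on the system size, is our main result. Finally we indicate how its leading term carries over to a Fermi superfluid. The proofs are in the Supplemental Material (SM).

\underline{\it Exact EIT theory for quantum gases:}
We use the $\Lambda$ scheme of Ref.~\cite{JW}, with $\hbar=1$ and atomic mass $1/2$. A weak probe $\Omega_1$ drives $|g\rangle\to|e\rangle$, and a control field $\Omega>0$ drives $|s\rangle\to|e\rangle$. The amplitude in $|e\rangle$ decays at the rate $\Gamma>0$. The one- and two-photon detunings are $\Delta_e$ and $\Delta_s$. The corresponding momentum transfers are $k_e=k_1$ and $k_s=k_1-k_2$, where $k_1$ and $k_2$ belong to the probe and the control. Initially all $N$ atoms are in $|g\rangle$, in an eigenstate $\Psi$ of their Hamiltonian $H$ with energy $E$.

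To first order in $\Omega_1$, only one atom leaves $|g\rangle$. We label it $1$ and write the amplitudes for its two levels as $\Omega_1e^{ik_\sigma x_1}u_\sigma$, with $\sigma=e,s$. With pair potentials $U_{g\sigma}$, the energy of each amplitude relative to the initial state is
\begin{equation}
A_\sigma=H-E+2k_\sigma p_1+k_\sigma^2+\sum_{j\ge2}(U_{g\sigma}-U_{gg})(x_1-x_j).
\end{equation}
Quantum jumps enter only at second order. The stationary amplitudes and the susceptibility per atom therefore obey
\begin{equation}
\cM\begin{pmatrix}u_e\\u_s\end{pmatrix}=\begin{pmatrix}\Psi\\0\end{pmatrix},\qquad
\cM=\begin{pmatrix}A_e-\Delta_e-i\Gamma&-\Omega\\-\Omega&A_s-\Delta_s\end{pmatrix},\qquad
\chi=\langle\Psi|u_e\rangle .\label{exact}
\end{equation}
This holds for bosons or fermions in any dimension. In a finite system the solution is unique. Indeed, for a null vector the imaginary part of $\langle u|\cM|u\rangle$ forces $u_e=0$, and the first row then forces $u_s=0$.

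If $U_{ge}=U_{gs}=0$, then $A_\sigma=(p_1+k_\sigma)^2+H_{N-1}-E$, where $H_{N-1}$ describes the other atoms. Expanding in the eigenstates of $p_1$ and $H_{N-1}$ gives the Green's function formula of Ref.~\cite{JW}, and constant shifts merely redefine its detunings. A weak probe does not justify this reduction, since even a single excited atom collides with all the others.

We measure absorption relative to the bare resonant line, $\alpha=\Gamma\,{\rm Im}\chi=\Gamma^2\|u_e\|^2$. Setting $u_e=0$ in Eq.~(\ref{exact}) shows that
\begin{equation}
\alpha=0\quad\Longleftrightarrow\quad A_s\Psi=\Delta_s\Psi .\label{dark}
\end{equation}
In particular, for $k_s=0$ and $U_{gs}=U_{gg}$ the gas is perfectly transparent at $\Delta_s=0$, however strongly it is correlated and whatever $U_{ge}$ is. This is the optical form of the absence of a clock shift for equal couplings \cite{shift}.

\underline{\it EIT in a Lieb-Liniger gas:}
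Let $\Psi$ now be the ground state of $N\geq2$ bosons at density $n$ on a ring \cite{LL}, with
\begin{equation}
H=\sum_jp_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0 .
\end{equation}
The excited atom interacts through $U_{g\sigma}=2c_\sigma\delta(x)$, where $c_e$ and $c_s$ may have either sign. Define $g_m=\langle\psi^{\dagger m}\psi^m\rangle/n^m$, with $\psi$ the field at one point, and $e_{\rm kin}=\langle p_1^2\rangle$. We refer the detunings to the mean energies,
\begin{equation}
\delta_\sigma=\Delta_\sigma-\langle A_\sigma\rangle=\Delta_\sigma-k_\sigma^2-2(c_\sigma-c)ng_2,
\end{equation}
and introduce the single-atom matrix and amplitudes
\begin{equation}
M=-\begin{pmatrix}\delta_e+i\Gamma&\Omega\\ \Omega&\delta_s\end{pmatrix},\qquad
v=M^{-1}\begin{pmatrix}1\\0\end{pmatrix}=\frac{1}{\Omega^2-\delta_s(\delta_e+i\Gamma)}\begin{pmatrix}\delta_s\\-\Omega\end{pmatrix}.
\end{equation}
The component $v_e$ is the textbook EIT profile, whose window has the width $W=\Omega^2/\Gamma$. We also need the matrices $C={\rm diag}(c_e,c_s)$, $\Lambda=C-c$, $K={\rm diag}(k_e,k_s)$, and the principal root $Q=\sqrt{2M}$.

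Our main result is the following. {\it Fix $n$, $c$, $c_\sigma$, $k_\sigma$ and any $\kappa>0$. There are constants $B$ and $W_0$, independent of $N$, such that}
\begin{align}
&\Gamma\,\big|\chi-v_e-v^\T\Sigma\,v\big|\le B\,W^{-9/4},\label{main}\\
&\Sigma=2ng_2\,\Lambda(Q+C)^{-1}\Lambda+4n^2(g_3-g_2^2)\,\Lambda M^{-1}\Lambda+4e_{\rm kin}\,KM^{-1}K,\label{Sigma}
\end{align}
{\it whenever $W\ge W_0$, $\Omega\le\kappa\Gamma$, $|\delta_e|\le\kappa\Gamma$ and $|\delta_s|\le\kappa W$.}

The first term of $\Sigma$ describes the breakup of a close pair in the two laser-coupled channels. The second comes from the remaining density fluctuations around the excited atom, and the third is the Doppler effect. In the thermodynamic limit all three coefficients are known from the Bethe ansatz. With the energy per atom written as $n^2\epsilon(\gamma)$, $\gamma=c/n$, one has $g_2=\epsilon'(\gamma)$ \cite{GS} and $e_{\rm kin}=n^2[\epsilon-\gamma\epsilon']$, while $g_3$ is given in Ref.~\cite{CSZ}. Setting $c=c_e=e_{\rm kin}=0$ and $g_2=g_3=1$ in $\Sigma$ gives the one-dimensional analogue of the ladder term in Refs.~\cite{CG20,CG23}.

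Near the bottom of the window the result simplifies. Put $r=\Omega/\Gamma$ and $\lambda=c_s-c$. For $|\delta_e|,|\delta_s|\le W^{1/4}$ we find
\begin{align}
\alpha&=\frac{1+r}{\sqrt{1+2r}}\,\frac{\lambda^2ng_2}{W^{3/2}}+\frac{\delta_s^2+\mathcal D}{W^2}+O(W^{-9/4}),\label{floor}\\
\mathcal D&=4k_s^2e_{\rm kin}+4\lambda^2n^2(g_3-g_2^2)-\lambda^2ng_2\,\frac{c_s(1+r)^2-c_er^2}{1+2r}.\nonumber
\end{align}

Equation (\ref{floor}) has three consequences. First, for $c_s\ne c$ the residual absorption falls as $W^{-3/2}$, more slowly than the $W^{-2}$ produced by Doppler broadening. The exponent does not depend on the Luttinger parameter, and the coefficient measures the contact density $c^2n^2g_2$.

Second, varying $c_s$ leaves the Green's function of the gas unchanged but changes the leading coefficient at will. No adjustment of the detunings can imitate this. The theory of Ref.~\cite{JW} corresponds to $c_e=c_s=0$, so its leading term is off by the factor $c^2/(c_s-c)^2$. For the $^{87}$Rb clock states the two scattering lengths are about $100.4$ and $98.0$ Bohr radii \cite{Egorov}. Away from a confinement resonance, the factor then exceeds $10^3$.

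Third, the coupling $c_e$ first appears at order $W^{-2}$, and its effect vanishes as $r\to0$. At the same order, comparing co- and counter-propagating beams isolates $e_{\rm kin}$, and the rest of $\mathcal D$ gives $g_3$.

\underline{\it EIT in a Fermi superfluid:}
This example rests on the short-distance factorization commonly used for Tan relations \cite{Tan,BKP}. We have no error bound for it, and it is not part of the theorem above. Take a three-dimensional two-component Fermi gas with contact density $\mathcal C$, and probe one component, of density $n$, with $k_s=0$. Let $a$, $a_e$ and $a_s$ be the scattering lengths of $|g\rangle$, $|e\rangle$ and $|s\rangle$ with the other component. At $\Delta_e=\Delta_s=0$ and large $W$, the matching in the SM gives
\begin{equation}
\alpha\simeq\frac{\mathcal C}{2\pi n}\Big(\frac1{a_s}-\frac1a\Big)^2\frac{1+r}{\sqrt{1+2r}}\,W^{-3/2}\qquad(W\gg a_e^{-2},a_s^{-2}).\label{fermi}
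\end{equation}
For $a_e=a_s=0$ it gives $\alpha\simeq\mathcal C/[4\pi n\sqrt{(1+2r)W}]$ instead. Here final-state interactions change the exponent as well as the coefficient.

\underline{\it Experimental issues:}
The expansion requires $W$ to exceed the interaction and recoil energies, and a one-dimensional description requires it to stay below the transverse trap frequency. The linewidth $\Gamma$ may be arbitrarily larger than the atomic energies. Dephasing of $|s\rangle$ at a rate $\gamma_s$ adds about $\gamma_s/W$ to $\alpha$. The collisional term is thus visible when $\gamma_s$ is below $\lambda^2ng_2/\sqrt W$, which favors a Feshbach-enhanced mismatch $\lambda$. As in Ref.~\cite{JW}, the model omits the rescattering of emitted photons, so it is best suited to weak optical transitions. Our bound concerns the homogeneous ground state, and we have not evaluated $B$ or $W_0$. It does not cover windows narrower than the many-body energy scale.

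In summary, the transparency window of a correlated gas depends on how the excited atom interacts with the rest. For the Lieb-Liniger gas we have determined this dependence at every finite repulsion, through order $W^{-2}$ and with an error uniform in the system size. The depth of the window then gives a direct optical measure of two- and three-body correlations.

\section*{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

In the one-dimensional sections the unit of length is $1/n$, so the ring has length $L=N$. We write $|x|$ for the distance to the origin on the ring, $x_{ij}=x_i-x_j$, and $\hr=\sum_{j\ge2}\delta(x_{1j})$. The Hamiltonian of $J$ atoms on this ring is $H_J$, with ground energy $E_J$. Operators with $\delta$ interactions are understood as quadratic forms. Constants in $\lesssim$ and $O(\cdot)$ may depend on $c,c_\sigma,k_\sigma,\kappa$ and on the indices $m,\nu$ below. They never depend on $N,\Omega,\Gamma$ or $\delta_\sigma$.

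\section*{Local number fluctuations and stability}

Let $w(x)=e^{-|x|}$ and $\cN=\sum_jw(x_j)$. We show that, for every integer $m\ge1$ and every $\nu>0$,
\begin{equation}
\langle\Psi|\cN^m|\Psi\rangle\lesssim1,\qquad \nu\hr\le H_{N-1}-E_{N-1}+B_\nu ,\label{S:stab}
\end{equation}
with $B_\nu$ independent of $N$.

For $J\le N$ and $\nu\ge0$, let $\Phi>0$ be the ground state of $H_J-\nu\sum_j\delta(x_j)$, with energy $E_J(\nu)$. It is also the lowest state when no exchange symmetry is imposed. Adding an atom with a constant wave function gives $E_J(\nu)\le E_{J-1}(\nu)+2c$. In particular, $0\le E_J-E_{J-1}\le2c$. Splitting off atom $1$ and using $\nu\delta(x_1)\le p_1^2/2+O(1)$, we get
\begin{equation}
H_J-\nu\sum_j\delta(x_j)-E_J(\nu)\ge\tfrac12p_1^2+2c\hr-O(1).
\end{equation}
Take the expectation value in $F\Phi$, where $F^2=w(x_1)\cN^m$ and $m\ge0$. The left side equals $\int|\nabla F|^2\Phi^2$, and $|\nabla\ln F|\le(1+m)/2$. By Bose symmetry,
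\begin{equation}
J\,\langle F\Phi|\tfrac12p_1^2+2c\hr|F\Phi\rangle\le B'\langle\cN^{m+1}\rangle_\Phi ,\label{S:loc}
\end{equation}
where $B'$ depends only on $c,m,\nu$.

For a lower bound we use a cell argument in the spirit of Dyson and Lenard \cite{DL}. Divide the ring into equal cells of length $\ell\le1$. If a cell contains another atom at $y$, any function $u(x_1)$ satisfies
\[
\int_{\rm cell}|u|^2\le2\ell|u(y)|^2+2\ell^2\int_{\rm cell}|u'|^2 .
\]
Hence $p_1^2/2+2c\hr$ is at least $\mu_\ell=\min(c/\ell,1/4\ell^2)$ times the indicator that atom $1$ shares its cell. Atoms that are alone in their cells contribute only $O(1/\ell)$ to $\cN$. The left side of Eq.~(\ref{S:loc}) is therefore at least
\[
\mu_\ell\big[\langle\cN^{m+1}\rangle_\Phi-O(1/\ell)\langle\cN^m\rangle_\Phi\big].
\]
Choose $\ell$ of order one with $\mu_\ell\ge2B'$. Then $\langle\cN^{m+1}\rangle_\Phi\lesssim\langle\cN^m\rangle_\Phi$, so all moments are bounded. The case $\nu=0$ is the first claim.

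Next use Eq.~(\ref{S:loc}) with $m=0$, together with $\delta(x_1)\lesssim p_1^2+1$ and $w(0)=1$. This gives $\langle\sum_j\delta(x_j)\rangle_\Phi\lesssim1$. Consequently
\[
E_J(\nu)=\langle H_J\rangle_\Phi-\nu\Big\langle\sum_j\delta(x_j)\Big\rangle_\Phi\ge E_J-B_\nu .
\]
Taking $J=N-1$ and translating the origin to $x_1$ proves the second claim.

\section*{Short-distance regularity of the ground state}

For $x=(x_1,\dots,x_m)$, regard $\phi_m(x)=\sqrt{N!/(N-m)!}\,\Psi(x,\cdot)$ as a vector in the $L^2$ space of the other coordinates. The $m$-body density is $\rho_m(x)=\|\phi_m(x)\|^2$, and $\rho_m(0)=g_m$. For $m>N$ we set $\phi_m=0$. We show that
\begin{equation}
\|\phi_m(x)\|+\|\nabla\phi_m(x)\|\lesssim1,\qquad \rho_2'(y)=c\,g_2\,{\rm sgn}\,y+O(|y|^{1/2}),\label{S:reg}
\end{equation}
where $\rho_2$ is written as a function of $y=x_{12}\in[-L/2,L/2]$.

Let $P_\tau$ be the heat kernel on the ring. Since the interactions are repulsive, dropping those of the first $m$ atoms increases the kernel of $e^{-H}$. From $\Psi=e^{E-H}\Psi$ and $E-E_{N-m}\le2cm$ we obtain
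\[
\|\phi_m(x)\|\le e^{2cm}\int\prod_iP_1(x_i-y_i)\,\|\phi_m(y)\|\,dy .
\]
Now $P_1\lesssim w$. The inequalities of Jensen and H\"older, with translation invariance, give $\rho_m(x)\lesssim\langle\cN^m\rangle\lesssim1$.

For the gradient we factor out the cusps, as is done for Coulomb wave functions \cite{Fournais}. Let $\theta(y)$ be even, supported in $|y|\le1/2$, smooth away from $0$, and equal to $c|y|/2$ near $0$. Put $\Theta=\sum_{i<j\le m}\theta(x_{ij})$ and $\varphi=e^{-\Theta}\phi_m$. The $\delta$ functions in $\nabla^2\Theta$ cancel the interactions among the first $m$ atoms. With $T=H_{N-m}-E_{N-m}+b$, where $b\ge1$ is a constant, the Schr\"odinger equation becomes
\begin{equation}
(-\nabla_x^2+T)\varphi=Y,\qquad Y=U\varphi+2\nabla\Theta\cdot\nabla\varphi-2c\sum_{i\le m<j}\delta(x_{ij})\varphi ,
\end{equation}
with $|U|\lesssim b$. Thus $\varphi=\int_0^\infty e^{-\tau T}e^{\tau\nabla_x^2}Y\,d\tau$.

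Derivatives of order $d=1,2$ of the heat kernel are bounded by a constant times $\tau^{-d/2}\prod_iP_{2\tau}$. For the last term of $Y$ we apply the Cauchy-Schwarz inequality to the sum over $j$. This produces a double sum over $j,l>m$, whose diagonal and off-diagonal parts give
\[
\Big\|e^{2\tau\nabla_x^2}\sum_{j>m}\delta(x_{ij})\varphi\Big\|^2\lesssim\sup\rho_{m+1}\int P_{2\tau}^2+\sup\rho_{m+2}\lesssim1+\tau^{-1/2}.
\]
Let $I=\sup_x\|\nabla\varphi(x)\|$. It is finite at fixed $N$, because the Bethe wave function is Lipschitz. We have shown that
\begin{equation}
\big\|\nabla^de^{-\tau T}e^{\tau\nabla_x^2}Y\big\|\lesssim e^{-b\tau}\tau^{-d/2}\big(b+\tau^{-1/4}+I\big).\label{S:heat}
\end{equation}
Integrating the case $d=1$ gives $I\lesssim b^{1/2}+b^{-1/2}I$. A sufficiently large fixed $b$ yields $I\lesssim1$, which proves the first claim.

Now use $d=1$ for $\tau<|x-x'|^2$ and $d=2$ for larger $\tau$. Equation (\ref{S:heat}) then gives $\|\nabla\varphi(x)-\nabla\varphi(x')\|\lesssim|x-x'|^{1/2}$. For $m=2$, the function $\|\varphi\|^2$ is even in $y$, so its derivative is $O(|y|^{1/2})$. Differentiating $\rho_2=e^{2\theta}\|\varphi\|^2$ proves the second claim.

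\section*{Resolvent bounds}

We first show that, for all $\varepsilon\ge0$,
\begin{equation}
\|(M+\varepsilon)^{-1}\|\lesssim(W+\varepsilon)^{-1},\qquad |v|\lesssim1/\Omega .\label{S:M}
\end{equation}
Put $\zeta=\varepsilon-\delta_e-i\Gamma$, whose modulus is comparable to $\varepsilon+\Gamma$. Then $\det(M+\varepsilon)=\zeta(\varepsilon-\delta_s-\Omega^2/\zeta)$. Note that $W\le\kappa\Omega\le\kappa^2\Gamma$. For $\varepsilon\le2(\kappa+1)W$, the second factor has an imaginary part of size $\Omega^2\Gamma/|\zeta|^2\gtrsim W$. For larger $\varepsilon$ its modulus is at least $\varepsilon/2$. Hence $|\det(M+\varepsilon)|\gtrsim(\varepsilon+\Gamma)(\varepsilon+W)$. All entries of $M+\varepsilon$ are $O(\varepsilon+\Gamma)$, and both bounds follow.

Write $\cM=M+\cA$ and $R=\cM^{-1}$, where
\begin{equation}
\cA=H-E+2Kp_1+2\Lambda(\hr-g_2).
\end{equation}
Define $h=p_1^2+H_{N-1}-E_{N-1}+1$, which commutes with $p_1$ and satisfies $h\ge p_1^2+1$. We use the norms $\|u\|_\pm=\|(h+W)^{\pm1/2}u\|$. The difference $\cA-h$ equals $2C\hr+2Kp_1$ plus a bounded constant matrix. By Eq.~(\ref{S:stab}), for each $\eta>0$,
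\[
\pm(\cA-h)\le\eta h+B_\eta .
\]
By Eq.~(\ref{S:M}) and the spectral theorem, $\|(h+M)^{-1}u\|_+\lesssim\|u\|_-$. Fix a small $\eta$ and take $W\ge B_\eta/\eta$. The Neumann series in $\cA-h$ then converges, and
\begin{equation}
\|Ru\|_+\lesssim\|u\|_-,\qquad \|\cA u\|_-\lesssim\|h^{1/2}u\| .\label{S:R}
\end{equation}

We also need a bound for sources supported at contact. Let $G_0>0$ be the kernel of $(p_1^2+W)^{-1}$, so that $G_0\lesssim W^{-1/2}$ and $\int G_0=1/W$. Since $(h+W)^{-1}\le(p_1^2+W)^{-1}$, the Cauchy-Schwarz inequality gives
\begin{equation}
\Big\|\sum_{j\ge2}\delta(x_{1j})\Phi_j\Big\|_-^2\le\sum_{j,l\ge2}\int\delta(x_{1j})\,G_0(x_{1l})\,|\Phi_j|^2 .\label{S:contact}
\end{equation}
Together with Eq.~(\ref{S:reg}), this implies $\|\hr\Psi\|_-^2\lesssim W^{-1/2}$.

Finally, consider the two-body Green's function on the line,
\[
G(y)=\int\frac{dp}{2\pi}\,e^{ipy}(2p^2+M)^{-1},\qquad G(0)=(2Q)^{-1}.
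\]
For a small fixed $\beta>0$, Eq.~(\ref{S:M}) and a Neumann series give $\|(2p^2+M)^{-1}\|\lesssim(W+|p|^2)^{-1}$ in the region $|{\rm Im}\,p|\le\beta(\sqrt W+|{\rm Re}\,p|)$. Moving the contour to the boundary of this region, we obtain
\begin{equation}
\|G(y)\|\lesssim W^{-1/2}e^{-\beta\sqrt W|y|},\qquad
\|G'(y)\|\lesssim e^{-\beta\sqrt W|y|}\big[1+(\sqrt W|y|)^{-1/4}\big].\label{S:G}
\end{equation}
The periodic sum $G_L$ obeys the same bounds on the ring. It is even, it satisfies $\int G_L=M^{-1}$, and $G_L(0)-G(0)$ is exponentially small in $\sqrt W$.

\section*{The electric susceptibility of the Lieb-Liniger gas}

We use the symmetric bilinear form $(u,u')=\int u(-X)^\T u'(X)\,dX$, where $X=(x_1,\dots,x_N)$. It satisfies $|(u,u')|\le\|u\|_-\|u'\|_+$. The operators $p_1$, $\cM$ and $R$ are symmetric with respect to it, and $\Psi$ is real and even.

Let $S=\cA v\Psi$. Then $R(\Psi,0)^\T=v\Psi-RS$. Also $(v\Psi,S)=0$, because both diagonal entries of $\cA$ have zero mean. Applying the first relation twice gives the exact identity
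\begin{equation}
\chi=v_e+(S,RS).
\end{equation}
We prove that, for any fixed vector $v$,
\begin{equation}
(S,RS)=v^\T\Sigma v+O(|v|^2W^{-5/4}).\label{S:goal}
\end{equation}
Equation (\ref{main}) follows because $\Gamma|v|^2\lesssim1/W$. By homogeneity we may take $|v|=1$. With $\xi=2\Lambda v$, we split the source as $S=S_1+S_2$, where
\[
S_1=2Kv\,p_1\Psi-g_2\,\xi\Psi,\qquad S_2=\xi\hr\Psi .
\]
We have $\|S_1\|_-\lesssim W^{-1/2}$ and $\|S_2\|_-\lesssim W^{-1/4}$. For each part we construct a trial solution $t_i$ whose residual $z_i=S_i-\cM t_i$ satisfies
\begin{equation}
\|z_i\|_-\lesssim W^{-3/4}.\label{S:z}
\end{equation}
Since $RS_i=t_i+Rz_i$, Eq.~(\ref{S:R}) then gives
\begin{equation}
(S,RS)=(S_1,t_1)+2(S_1,t_2)+(S_2,t_2)+(t_2,z_2)+O(W^{-5/4}).\label{S:var}
\end{equation}
Here we used $(S_2,Rz_2)=(t_2,z_2)+(Rz_2,z_2)$.

{\it The regular source.} Take $t_1=M^{-1}W(h+W)^{-1}S_1$. From $p_1^2+1\le h$ and $h\Psi=(1+E-E_{N-1}-2c\hr)\Psi$ we have
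\[
\mathcal J\equiv\langle S_1|h(h+W)^{-1}|S_1\rangle\lesssim\|h\Psi\|_-^2\lesssim W^{-1/2}.
\]
The residual is $z_1=h(h+W)^{-1}S_1-\cA t_1$. By Eqs.~(\ref{S:M}) and (\ref{S:R}), each term has squared norm $\|\cdot\|_-^2\lesssim\mathcal J/W$. This proves Eq.~(\ref{S:z}) for $i=1$. Moreover $(S_1,t_1)=(S_1,M^{-1}S_1)+O(\mathcal J/W)$. The cross terms vanish by parity, so
\begin{equation}
(S_1,t_1)=4e_{\rm kin}\,v^\T KM^{-1}Kv+g_2^2\,\xi^\T M^{-1}\xi+O(W^{-3/2}).\label{S:a}
\end{equation}

{\it The contact source.} Take $t_2=\sum_{j\ge2}f(x_{1j})\Psi$, where the two-component function $f$ solves
\[
-2f''+Mf=\delta(y)\,(\xi-2\Lambda f_0),\qquad f_0=f(0).
\]
Explicitly, $f=G_L(\xi-2\Lambda f_0)$. Up to an exponentially small error, $f_0=(2Q+2\Lambda)^{-1}\xi$. Equation (\ref{S:G}) gives
\begin{equation}
\int f=M^{-1}\xi+O(W^{-3/2}),\quad \|f\|_1\lesssim W^{-1},\quad \|f\|_2^2+\int|yf|\lesssim W^{-3/2},\quad \|f'\|_1+\|f'\|_2^2\lesssim W^{-1/2}.\label{S:f}
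\end{equation}
Because $(H-E)\Psi=0$, the product rule gives
\[
(H-E)t_2=-2\sum_{j\ge2}\big[f''(x_{1j})+f'(x_{1j})(\partial_1-\partial_j)\big]\Psi .
\]
The equation for $f$ cancels all two-body contact terms. What remains is $z_2=z_a+z_b+z_c$, with
\begin{align*}
z_a&=2\sum_{j\ge2}f'(x_{1j})(\partial_1-\partial_j)\Psi,\\
z_b&=-2\Lambda\sum_{j,l\ge2,\ j\ne l}\delta(x_{1j})f(x_{1l})\Psi,\\
z_c&=2(g_2\Lambda-Kp_1)t_2 .
\end{align*}
We expand the squares and bound the densities and gradients by Eq.~(\ref{S:reg}). For $z_b$ we also use Eq.~(\ref{S:contact}), which involves $\rho_m$ with $m\le5$. The result is
\begin{align*}
\|z_a\|_-^2&\lesssim W^{-1}(\|f'\|_2^2+\|f'\|_1^2)\lesssim W^{-3/2},\\
\|z_b\|_-^2&\lesssim W^{-1/2}(\|f\|_2^2+\|f\|_1^2)\lesssim W^{-2},\\
\|z_c\|_-^2&\lesssim\|t_2\|^2\lesssim\|f\|_2^2+\|f\|_1^2\lesssim W^{-3/2}.
\end{align*}
This proves Eq.~(\ref{S:z}) for $i=2$. It also gives $\|t_2\|_+\lesssim\|S_2\|_-+\|z_2\|_-\lesssim W^{-1/4}$.

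{\it Evaluation.} The function $t_2$ is even and $p_1\Psi$ is odd. The densities $\rho_2$ and $\rho_3$ are Lipschitz by Eq.~(\ref{S:reg}). Hence Eq.~(\ref{S:f}) yields
\begin{align}
(S_1,t_2)&=-g_2\,\xi^\T\!\int\rho_2f=-g_2^2\,\xi^\T M^{-1}\xi+O(W^{-3/2}),\label{S:b}\\
(S_2,t_2)&=g_2\,\xi^\T f_0+\xi^\T\!\int\rho_3(0,0,y)f(y)\,dy=g_2\,\xi^\T f_0+g_3\,\xi^\T M^{-1}\xi+O(W^{-3/2}).\label{S:c}
\end{align}

It remains to find $(t_2,z_2)$. The part $z_b$ contributes at most $\|t_2\|_+\|z_b\|_-\lesssim W^{-5/4}$. In $z_c$ the $p_1$ term drops out by parity, and the rest contributes $O(\|t_2\|^2)=O(W^{-3/2})$. In $(t_2,z_a)$, the terms where $f$ and $f'$ refer to different atoms are $O(\|f\|_1\|f'\|_1)=O(W^{-3/2})$. The terms where they refer to the same atom sum to $2\int f^\T f'\rho_2'$. We insert the cusp formula from Eq.~(\ref{S:reg}) and use $\int|f||f'||y|^{1/2}\lesssim W^{-5/4}$, which follows from Eq.~(\ref{S:G}). Since $f(L/2)$ is exponentially small,
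\begin{equation}
(t_2,z_2)=c\,g_2\int{\rm sgn}(y)\,(f^\T f)'\,dy+O(W^{-5/4})=-2c\,g_2\,f_0^\T f_0+O(W^{-5/4}).\label{S:d}
\end{equation}
The matrix $(2Q+2\Lambda)^{-1}$ is symmetric and of norm $O(W^{-1/2})$, and $C=\Lambda+c$. Therefore
\[
\xi^\T f_0-2c\,f_0^\T f_0=\xi^\T(2Q+2C)^{-1}\xi+O(W^{-3/2}).
\]
Inserting Eqs.~(\ref{S:a})--(\ref{S:d}) into Eq.~(\ref{S:var}) gives
\[
(S,RS)=g_2\,\xi^\T(2Q+2C)^{-1}\xi+(g_3-g_2^2)\,\xi^\T M^{-1}\xi+4e_{\rm kin}\,v^\T KM^{-1}Kv+O(W^{-5/4}).
\]
With $\xi=2\Lambda v$ this is Eq.~(\ref{S:goal}). Restoring $n$ completes the proof of Eqs.~(\ref{main}) and (\ref{Sigma}).

\section*{The absorption minimum}

At $\delta_e=\delta_s=0$ we have $v=(0,-1/\Omega)^\T$, $(M^{-1})_{ss}=i/W$, and
\begin{equation}
Z\equiv Q^{-1}=\frac{1+i}{2\sqrt{(1+2r)W}}\begin{pmatrix}r&ir\\ ir&1+r\end{pmatrix}.\label{S:Z}
\end{equation}
Indeed, $Z^2=(2M)^{-1}$ and the Hermitian part of $Z$ is positive. At this point $\Gamma v^\T\Sigma v=\Sigma_{ss}/W$, and
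\[
[(Q+C)^{-1}]_{ss}=Z_{ss}-c_sZ_{ss}^2-c_eZ_{es}^2+O(W^{-3/2}).
\]
Taking imaginary parts gives Eq.~(\ref{floor}) at zero detuning.

For $|\delta_\sigma|\le W^{1/4}$, the vector $v$ changes by $O(W^{-3/4}/\Omega)$. By Eq.~(\ref{S:M}) and the integral for $G(0)$, the matrix $\Sigma$ changes by $O(W^{-5/4})$. Since $\Sigma=O(W^{-1/2})$, the quantity $\Gamma v^\T\Sigma v$ changes by $O(W^{-9/4})$. Finally, $\Gamma\,{\rm Im}\,v_e=\delta_s^2/W^2+O(W^{-9/4})$. This proves Eq.~(\ref{floor}).

\section*{Short-distance matching for the Fermi gas}

Here we assume that the leading correction at large $W$ comes from isolated close pairs. For an opposite-spin pair at a small distance $\varrho$, the initial state is $\Psi\simeq A(1/\varrho-1/a)$, where $A$ depends on the remaining coordinates. The squared norms of $A$, summed over pairs, equal $\mathcal C/16\pi^2$ per unit volume \cite{Tan}.

Build $M$ and $v$ from the unshifted detunings, and put $D={\rm diag}(1/a_e,1/a_s)$. The pair equation $(-2\nabla^2+M)u=(\Psi,0)^\T$ has the solution $u=v\Psi+e^{-Q\varrho/2}\,b/\varrho$. The Bethe-Peierls conditions in the two channels require $(Q/2-D)b=(D-1/a)vA$. Projecting on $\Psi$ and summing over pairs gives
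\begin{equation}
\chi\simeq v_e+\frac{\mathcal C}{2\pi n}\,v^\T\Big[\Big(D-\frac1a\Big)+\Big(D-\frac1a\Big)\Big(\frac Q2-D\Big)^{-1}\Big(D-\frac1a\Big)\Big]v .
\end{equation}
This is a two-channel version of the radio-frequency relation of Ref.~\cite{BKP}. For $W\gg a_\sigma^{-2}$, Eq.~(\ref{S:Z}) gives Eq.~(\ref{fermi}). For $a_e,a_s\to0$ the bracket tends to $1/a-Q/2$. With $Q_{ss}=(1-i)\sqrt{W/(1+2r)}$, this gives the $W^{-1/2}$ law quoted in the text.

\end{document}
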